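\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\hh}{\mathbb{H}^{2}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\rr}{\varrho}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Gt}{\widetilde{\Gamma}}

\begin{document}
\title[Power sums and sharp resonances]{Power sums and sharp resonances of infinite index congruence subgroups of $SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobson and Naud proved that if a convex co-compact group $\Gamma\subset SL_2(\Z)$ has dimension $\delta>3/4$, then its congruence surface of large prime level $p$ has at least $(p-1)/2$ resonances with $\Re(s)\geq \delta-3/4-\epsilon$ and $|\Im(s)|\leq(\log\log p)^{1+\beta}$. We give a short proof, which compares two consecutive derivatives of the logarithm of the Selberg zeta function at one real point. It needs no test function, wave trace formula or representation theory of $SL_2(\mathbb{F}_p)$. It also replaces the $\log\log$ bound by one that is independent of the level.
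\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

On a surface of infinite area, waves escape to infinity, and their decay and oscillation are described by resonances. Let $X=\Gamma\backslash\hh$ be a convex co-compact hyperbolic surface of infinite area, let $\Delta_X$ be its positive Laplacian, and let $\delta<1$ be the Hausdorff dimension of the limit set of $\Gamma$. By \cite{MM}, the resolvent
$$(\Delta_X-s(1-s))^{-1}:C_0^\infty(X)\rightarrow C^\infty(X)$$
continues meromorphically from $\{\Re(s)>\half\}$ to $\C$. Its poles, repeated according to multiplicity, form the set $\mathcal{R}_X$ of {\it resonances}. They can be studied through the Selberg zeta function $Z_\Gamma$, given for $\Re(s)>\delta$ by the absolutely convergent series
\begin{equation}
\label{zeta}
-\log Z_\Gamma(s)=\sum_{\cc}\sum_{h\geq 1}\frac{1}{h}\,\frac{e^{-shl(\cc)}}{1-e^{-hl(\cc)}}.
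\end{equation}
Here $\cc$ runs over the oriented primitive closed geodesics of $X$, and $l(\cc)$ denotes length. From spectral theory we need only the next two facts; see also the book \cite{Borthwick}.
\begin{itemize}
\item[(A)] The resonances with $\Re(s)>\half$ are the points of this half-plane for which $s(1-s)$ is an $L^2$-eigenvalue, so they are real. If $\delta>\half$, then $\delta$ is one of them (Patterson \cite{Patterson}).
\item[(B)] The function $Z_\Gamma$ is entire. Outside $\{0,-1,-2,\ldots\}$, its zeros are exactly the resonances, with the same multiplicities (Patterson--Perry \cite{PatPerry}, see also \cite{BJP}).
\end{itemize}

\bigskip
From now on $\Gamma$ is a finitely generated free subgroup of $SL_2(\Z)$, of infinite index and with no parabolic element. Thus $\Gamma$ is convex co-compact, and all its elements other than $\mathrm{Id}$ are hyperbolic. For an integer $q\geq 3$, put
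$$\Gamma(q):=\{\gamma\in\Gamma\ :\ \gamma\equiv \mathrm{Id}\ \mathrm{mod}\ q\},\qquad X_q:=\Gamma(q)\backslash\hh.$$
The surfaces $X_q$ are finite covers of $X$, so they all have the same $\delta$. Resonance-free regions that are uniform in the level were found in \cite{Gamburd,BGS,OhWinter}. In the opposite direction, the main result of Jakobson and Naud in \cite{JN} (Theorem 1.2 there, published in their paper with Soares \cite{JNS}) is an existence theorem.

\begin{thm}[Jakobson--Naud]
\label{JNthm}
Suppose that $\delta>\frac34$, and let $\epsilon,\beta>0$. Then every sufficiently large prime $p$ satisfies
$$\#\,\mathcal{R}_{X_p}\cap\left\{\delta-\tfrac34-\epsilon\leq\Re(s)\leq\delta,\ \ |\Im(s)|\leq(\log\log p)^{1+\beta}\right\}\geq\frac{p-1}{2}.$$
\end{thm}

We know of two earlier proofs. The original one factors $Z_{\Gamma(p)}$ into $L$-functions and averages an explicit formula over the irreducible representations of $SL_2(\mathbb{F}_p)$. It uses the surjectivity of $\Gamma\rightarrow SL_2(\mathbb{F}_p)$, the list of conjugacy classes, Frobenius' bound on dimensions and the prime orbit theorem.

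The second proof, due to Soares \cite{Soares}, is the closest to ours. He saw that it is enough to compare the degree of the cover with the length of its shortest closed geodesic. For $\delta>\half$ and $q$ coprime to a fixed integer, he obtained $\gg q^{4\delta-2-\epsilon}$ resonances in a box of the same shape. He inserts a test function into the wave trace formula of Guillop\'e--Zworski \cite{GZ}, and estimates the spectral side in four regions with the counting bound of Pohl--Soares \cite{PS}.

Both proofs construct a compactly supported function whose Fourier transform decays almost exponentially. This is the source of the $\log\log$, and it is asked in \cite{JN,JNS} whether a constant bound is possible. The proof below omits this construction, and so answers the question as well.

\begin{thm}
\label{main}
Suppose that $\delta>\half$, and let $0<\epsilon\leq\frac14$. For every sufficiently large integer $q$, the surface $X_q$ has at least $q^{4\delta-2-\epsilon}$ non-real resonances, counted with multiplicity, in the box
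$$\left\{\delta-\tfrac34-\epsilon\leq\Re(s)\leq\half,\ \ |\Im(s)|\leq 2/\sqrt{\epsilon}\right\}.$$
\end{thm}

Theorem \ref{JNthm} follows at once. Decreasing $\epsilon$ only strengthens that statement, so we may assume $\epsilon\leq\min(\frac14,4\delta-3)$. Then $p^{4\delta-2-\epsilon}\geq p$, and $2/\sqrt\epsilon\leq(\log\log p)^{1+\beta}$ for large $p$.

Here is the idea of the proof. Fix a real $x>\delta$ and form the power sums $P_k=\sum_\zeta(x-\zeta)^{-k}$ over the zeros of $Z_{\Gamma(q)}$. By \eqref{zeta}, $(k-1)!\,P_k$ is the $k$-th moment of a positive measure carried by the lengths of closed geodesics. If all these lengths are at least $L$, then
$$L\,P_k\leq k\,P_{k+1}.$$
When $k<(x-\delta)L$, each real zero, and in particular $\delta$, contributes more to the left side than to the right. The non-real zeros have to make up the difference, and those far from $x$ contribute too little to do so.

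Several ingredients are borrowed. The strategy of playing the shortest geodesic against the degree, and of using (A) to obtain a count, is that of Soares. The results of $\S 2$ are known from \cite{JN16,JN,PS}; we prove them again, with Hadamard's determinant inequality in place of singular value estimates. Detecting zeros with high derivatives of a logarithmic derivative is familiar from Tur\'an's method in number theory \cite{Turan,LMO}, although no power sum theorem is needed here. What we add is the use of the moment inequality above, in place of the trace formula and the test function.

In $\S 2$ we bound the number of zeros of the zeta function of a cover in terms of the degree. The moment inequality is proved in $\S 3$, and Theorem \ref{main} in $\S 4$.

\section{Transfer operators and an a priori bound on zeros}

Let $\Gt\subset\Gamma$ be a subgroup of finite index $n$. Sums over $\zeta$ will always run over the zeros of $Z_{\Gt}$, with multiplicity. By \eqref{zeta} applied to $\Gt$, every zero satisfies $\Re(\zeta)\leq\delta$. This section is devoted to the following estimate. All constants in it depend only on $\Gamma$.

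\begin{propo}
\label{count}
The entire function $Z_{\Gt}$ has order at most $2$, and
$$\sum_\zeta|2-\zeta|^{-3}=O(n).$$
\end{propo}

\subsection{Schottky coding and transfer operator}
By Button's theorem \cite{Button}, $\Gamma$ is a Schottky group after a conjugation. This means that there are discs $\D_j=D(c_j,r_j)$, $j\in\Z/2m\Z$, with real centres and disjoint closures, and free generators $\gamma_1,\ldots,\gamma_m$ of $\Gamma$, such that, with $\gamma_{j+m}=\gamma_j^{-1}$,
$$\gamma_j\big(\widehat{\C}\setminus\overline{\D_{j+m}}\big)=\D_j\quad\text{for all }j.$$
For $i\neq j+m$, we define $\gamma_j'(z)^s$ on $\overline{\D_i}$ using the branch of $\log\gamma_j'$ which is real on the real axis. By compactness there are $A>0$ and $0<\theta<1$ such that
$$|\log\gamma_j'(z)|\leq A,\qquad|\gamma_jz-c_j|\leq\theta r_j\qquad(z\in\overline{\D_i},\ i\neq j+m).$$

Let $\rr(\gamma)\in U(n)$ be the permutation matrix by which $\gamma\in\Gamma$ acts on $\Gamma/\Gt$. Its trace $\chi(\gamma)$ is the number of fixed cosets. Let $H$ be the Hardy space of holomorphic functions on $\bigcup_j\D_j$ with values in the row vectors $\C^n$, whose squared norm is the sum of the mean squares on the $2m$ boundary circles. An orthonormal basis of $H$ is
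$$e_{j,\nu,v}(z)=\mathbf{1}_{\D_j}(z)\Big(\frac{z-c_j}{r_j}\Big)^{\nu}v,$$
where $\nu\geq0$ and $v$ runs over the standard basis of $\C^n$. The transfer operator is
$$\lt_sF(z):=\sum_{j\neq i+m}\gamma_j'(z)^s\,F(\gamma_jz)\,\rr(\gamma_j)\qquad(z\in\D_i).$$
Bounding mean squares by suprema gives
$$\Vert\lt_se_{j,\nu,v}\Vert\leq B\theta^\nu,\qquad B:=\sqrt{2m}\,e^{A|s|}.$$
These norms are summable, locally uniformly in $s$. Hence $\lt_s$ is an entire family of trace class operators, and $\det(I-\lt_s)$ is entire. (For the basic properties of Fredholm determinants, see \cite[Chapter 3]{Simon}.)

By Hadamard's inequality, the modulus of a determinant is at most the product of the norms of its columns. Apply this to the finite truncations of $I-\lt_s$ in our basis. The truncations of $\lt_s$ converge in trace norm, so in the limit
\begin{equation}
\label{growth}
\log|\det(I-\lt_s)|\leq 2mn\sum_{\nu\geq0}\log(1+B\theta^\nu)=O\big(n(1+|s|)^2\big).
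\end{equation}
For the last step, note that $O(1+|s|)$ values of $\nu$ have $B\theta^\nu>1$, and each of them contributes at most $\log(2B)$. The other terms add up to at most $1/(1-\theta)$.

\subsection{Determinant identity}
The next computation goes back to Ruelle \cite{Ruelle}; see \cite{JN16} for congruence covers. We write $\cc^h$ for the conjugacy class in $\Gamma$ given by the $h$-th iterate of a primitive closed geodesic $\cc$ of $X$.

\begin{lem}
\label{identity}
For $\Re(s)>\delta$ we have
\begin{equation}
\label{det}
Z_{\Gt}(s)=\exp\Big(-\sum_{\cc,h}\frac{\chi(\cc^h)}{h}\,\frac{e^{-shl(\cc)}}{1-e^{-hl(\cc)}}\Big)=\det(I-\lt_s).
\end{equation}
\end{lem}

\begin{proof}
The series converges absolutely because $|\chi|\leq n$. The primitive closed geodesics of $\Gt\backslash\hh$ lying above $\cc$ correspond to the cycles of the permutation $\rr(\cc)$, and a cycle of length $f$ gives a geodesic of length $fl(\cc)$. This geodesic contributes
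$$\sum_{h\,:\,f\mid h}\frac{f}{h}\,\frac{e^{-shl(\cc)}}{1-e^{-hl(\cc)}}$$
to $-\log Z_{\Gt}(s)$. The cycle lengths $f$ that divide $h$ add up to $\chi(\cc^h)$, which gives the first equality.

For the second, let $N\geq1$. On $\D_i$ we have
$$\lt_s^NF(z)=\sum_\gamma\gamma'(z)^sF(\gamma z)\rr(\gamma),$$
where $\gamma=\gamma_{j_1}\cdots\gamma_{j_N}$ runs over the reduced words with $j_N\neq i+m$. Such a word maps $\overline{\D_i}$ into $\D_{j_1}$, so it affects the trace only if $i=j_1$. Thus $\mathrm{Tr}(\lt_s^N)$ has one term for each cyclically reduced word $\gamma$ of length $N$. By Cauchy's formula for Taylor coefficients, this term is $\chi(\gamma)$ times
$$\sum_{\nu\geq0}\frac{1}{2\pi\mathrm{i}}\oint_{\partial\D_i}\gamma'(z)^s\frac{(\gamma z-c_i)^\nu}{(z-c_i)^{\nu+1}}\,dz
=\frac{1}{2\pi\mathrm{i}}\oint_{\partial\D_i}\frac{\gamma'(z)^s}{z-\gamma z}\,dz=\frac{e^{-sl(\gamma)}}{1-e^{-l(\gamma)}},$$
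where $l(\gamma)$ is the translation length. Indeed, the only pole in $\D_i$ is the attracting fixed point of $\gamma$. It is real, and $\gamma'=e^{-l(\gamma)}$ there.

The cyclically reduced words in the class $\cc^h$ are the rotations of a single word. If that word has length $N$, there are $N/h$ of them. Therefore $\sum_N\mathrm{Tr}(\lt_s^N)/N$ converges absolutely, and equals the series in \eqref{det}. The identity
$$\det(I-t\lt_s)=\exp\Big(-\sum_{N\geq1}\frac{t^N}{N}\mathrm{Tr}(\lt_s^N)\Big),$$
valid for small $t$, then extends to $|t|\leq1$ by analyticity and continuity. Take $t=1$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}
By analytic continuation, $Z_{\Gt}(s)=\det(I-\lt_s)$ on $\C$, so \eqref{growth} shows that the order is at most $2$. From \eqref{det} we also get $|\log Z_{\Gt}(2)|\leq n|\log Z_\Gamma(2)|$. Let $\mathcal{N}(r)$ be the number of zeros with $|2-\zeta|\leq r$. It vanishes for $r<1$, and for $r\geq1$ Jensen's formula gives
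$$\mathcal{N}(r)\leq\max_{|s-2|=er}\log|Z_{\Gt}(s)|-\log Z_{\Gt}(2)=O(nr^2).$$
Hence $\sum_\zeta|2-\zeta|^{-3}=3\int_1^\infty\mathcal{N}(r)\,r^{-4}\,dr=O(n)$. \qed

\section{Power sums over zeros and an explicit formula}

The following inequality turns the absence of short geodesics into information on the zeros.

\begin{propo}
\label{moment}
Suppose that every closed geodesic of $\Gt\backslash\hh$ has length at least $L$. Then for every real $x>\delta$ and every integer $k\geq3$, the sum below is real and
$$\sum_\zeta\Big(L-\frac{k}{x-\zeta}\Big)\frac{1}{(x-\zeta)^k}\leq0.$$
\end{propo}

\begin{proof}
Since $Z_{\Gt}$ has order at most $2$, it has a Hadamard factorization
$$Z_{\Gt}(s)=s^{m_0}e^{Q(s)}\prod_{\zeta\neq0}\Big(1-\frac{s}{\zeta}\Big)e^{s/\zeta+s^2/(2\zeta^2)},\qquad\deg Q\leq2.$$
Differentiate $\log Z_{\Gt}$ at $x$ exactly $k$ times, once from this product and once from \eqref{zeta}. The quadratic polynomials disappear, and we find
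$$P_k:=\sum_\zeta\frac{1}{(x-\zeta)^k}=\frac{1}{(k-1)!}\sum_{\cc,h}\big(hl(\cc)\big)^k\,\frac{e^{-xhl(\cc)}}{h(1-e^{-hl(\cc)})},$$
where $\cc$ now runs over the primitive closed geodesics of $\Gt\backslash\hh$. All terms on the right are positive, and $hl(\cc)\geq L$. Thus $kP_{k+1}\geq LP_k$, which is the claim.
\end{proof}

\section{Existence of low lying zeros for $Z_{\Gamma(q)}(s)$}

\subsection{Degree and closed geodesics of $X_q$}
Arithmetic enters only through the following well-known lemma. The congruence for the trace in its proof is the one used by Sarnak and Xue \cite{SX}.

\begin{lem}
\label{systole}
We have $[\Gamma:\Gamma(q)]\leq q^3$, and every closed geodesic of $X_q$ has length at least $4\log(q/2)$.
\end{lem}

\begin{proof}
The group $\Gamma/\Gamma(q)$ embeds in $SL_2(\Z/q\Z)$, which has order $q^3\prod_{p\mid q}(1-p^{-2})$. If $\gamma\in\Gamma(q)\setminus\{\mathrm{Id}\}$, then $2-\mathrm{tr}(\gamma)=\det(\gamma-\mathrm{Id})$ is a multiple of $q^2$. It is not zero, because $\gamma$ is hyperbolic. Therefore
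\[q^2\leq2+|\mathrm{tr}(\gamma)|=2+2\cosh(l(\gamma)/2)\leq4e^{l(\gamma)/2}.\qedhere\]
\end{proof}

\subsection{Proof of the main result}
We now prove Theorem \ref{main}. Take $\Gt=\Gamma(q)$ and set
$$x=\delta+\frac1\epsilon,\qquad L=4\log(q/2),\qquad k=\Big\lfloor\frac{L-1}{\epsilon}\Big\rfloor,$$
with $q$ large enough that $k\geq3$. Implied constants may depend on $\Gamma$ and $\epsilon$, but not on $q$. To each zero $\zeta$ attach the number
$$u_\zeta:=\frac{x-\delta}{x-\zeta}.$$
Since $\Re(\zeta)\leq\delta$, we have $|u_\zeta|\leq1$. By Lemma \ref{systole} we may apply Proposition \ref{moment}. After multiplication by $(x-\delta)^k$, it reads
$$\sum_\zeta(L-\epsilon k\,u_\zeta)\,u_\zeta^k\leq0.$$
Recall that $\epsilon k\leq L-1$. A real zero has $0<u_\zeta\leq1$, so its term is positive. The point $\delta$ is a zero by (A) and (B), and its term is at least $1$. The term of a non-real zero has modulus at most $2L|u_\zeta|^k$. Consequently
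\begin{equation}
\label{key}
\sum_{\zeta\notin\R}|u_\zeta|^k\geq\frac{1}{2L}.
\end{equation}

To bound the terms of this sum, suppose that $|x-\zeta|\geq\frac1\epsilon+b$ with $0<b\leq1$. We have $k=\frac4\epsilon\log q+O(1)$ and $\log(1+\epsilon b)\geq\epsilon b-\half\epsilon^2b^2$, so
\begin{equation}
\label{decay}
|u_\zeta|^k\leq|u_\zeta|^3(1+\epsilon b)^{3-k}=O\big(|u_\zeta|^3\,q^{-4b+2\epsilon b^2}\big).
\end{equation}
Let $M$ be the number of non-real zeros in the disc
$$\mathcal{U}:=\left\{|s-x|<\tfrac1\epsilon+\tfrac34+\epsilon\right\}.$$
\begin{itemize}
\item For the zeros outside $\mathcal{U}$, use \eqref{decay} with $b=\frac34+\epsilon\leq1$. The exponent of $q$ is then at most $-3-2\epsilon$. Since $x\geq2$, we have $|x-\zeta|\geq|2-\zeta|$, so Proposition \ref{count} and Lemma \ref{systole} give $\sum_\zeta|u_\zeta|^3=O(q^3)$. These zeros therefore contribute $O(q^{-2\epsilon})$ in total.
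\item A non-real zero inside $\mathcal{U}$ has $\Re(\zeta)\leq\half$, by (A) and (B). So \eqref{decay} applies with $b=\delta-\half\leq\half$, and this zero contributes $O(q^{2-4\delta+\epsilon/2})$.
\end{itemize}
Inserting these two bounds in \eqref{key} gives
$$\frac{1}{8\log q}\leq O\big(q^{-2\epsilon}\big)+O\big(Mq^{2-4\delta+\epsilon/2}\big),$$
and hence $M\geq q^{4\delta-2-\epsilon}$ for all large $q$.

By (B), these $M$ zeros are resonances of $X_q$. Each of them satisfies $\delta-\frac34-\epsilon<\Re(\zeta)\leq\half$ and
$$|\Im(\zeta)|^2=|x-\zeta|^2-(x-\Re(\zeta))^2\leq\Big(\frac1\epsilon+1\Big)^2-\frac{1}{\epsilon^2}\leq\frac4\epsilon.$$
This proves Theorem \ref{main}, and with it Theorem \ref{JNthm}. \qed

\bigskip
We close with two comments. First, it is pointed out in \cite{JN} that the Paley--Wiener theorem prevents the test functions used there from giving a bounded imaginary part. In effect, Proposition \ref{moment} gives a geodesic of length $t$ the weight $(t-L)t^ke^{-xt}$. This weight is not compactly supported, so it sees all the long geodesics. They never have to be estimated, because they all contribute with the same sign.

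Second, we did not need the auxiliary theorem on $L$-functions of Jakobson and Naud \cite[Theorem 1.1]{JN}, but $\S 2$ proves it too. The proofs of \eqref{growth} and of the second equality in \eqref{det} use only that $\rr$ is a unitary representation of dimension $n$. They show that the associated $L$-function, which is the middle term of \eqref{det}, is entire and satisfies the bound \eqref{growth}, as in \cite{PS}. The factorization of $Z_{\Gamma(p)}$ follows from \eqref{det} by writing the regular character of $\Gamma/\Gamma(p)$ as a sum of irreducible characters.

\end{document}
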